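\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Claim}[theorem]{Claim}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\df}{\operatorname{def}}

\title{Counting cubic graphs in a graph without quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $F$ is countable if the counting lemma for $F$ holds in $C_4$-free graphs of density about $n^{-1/2}$. Conlon, Fox, Sudakov and Zhao showed that the pentagon is countable and left open whether any $3$-regular graph is. We prove that every graph of maximum degree at most three and girth at least $37$ is countable. We also show that the Petersen graph is not countable, which answers another of their questions, and we prove the necessary density condition that they proposed. It follows that a countable $d$-regular graph exists if and only if $d\le3$.

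As an application, $\ex(n,\{K_{2,t},F\})=(\sqrt{t-1}+o(1))(n/2)^{3/2}$ for every non-bipartite graph $F$ of maximum degree at most three and girth at least $37$.
\end{abstract}

\section{Introduction}

The regularity method has two steps. A large graph is first approximated by a simple weighted graph, and a counting lemma then turns copies of a fixed graph $F$ in the approximation into copies in the original graph. For sparse graphs the second step is the hard one. It is usually carried out inside a random or pseudorandom host; see the survey \cite{Con}.

Conlon, Fox, Sudakov and Zhao \cite{CFSZ,CFSZ2} studied what can be counted when the only assumption is that the graph is $C_4$-free. Let $V$ be a set of size $n$. For a graph $G$ on $V$, put $f_G(x,y)=\sqrt n$ if $xy\in E(G)$ and $f_G(x,y)=0$ otherwise. For a symmetric function $h$ on $V^2$, a graph $F$ and a family $A=(A_v)_{v\in V(F)}$ of subsets of $V$, let
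\[
 \|h\|_\square=\frac1{n^2}\max_{S,S'\subseteq V}\Bigl|\sum_{x\in S,\,y\in S'}h(x,y)\Bigr|,
 \qquad
 t_A(F,h)=\frac1{n^{v(F)}}\sum_{x\in\prod_vA_v}\ \prod_{uv\in E(F)}h(x_u,x_v).
\]
Following \cite{CFSZ2}, we call $F$ \emph{countable} if for every $\varepsilon>0$ there is $\delta>0$ such that
\[
 t_A(F,f_G)\ge t_A(F,g)-\varepsilon
\]
for every $C_4$-free graph $G$, every symmetric $g:V^2\to[0,1]$ with $\|f_G-g\|_\square\le\delta$, and every $A$. The basic result is the following.

\begin{theorem}[Conlon, Fox, Sudakov and Zhao \cite{CFSZ,CFSZ2}]
The pentagon $C_5$ is countable.
\end{theorem}

This counting lemma leads to removal lemmas and to results on Sidon sets and on hypergraphs of large girth \cite{CFSZ}. Related regularity methods are developed in \cite{BRRS,Zh}. Very recently, Cui, Gy\H{o}ri, Zhang and Zhu \cite{CGZZ} used it to find the asymptotic value of $\ex(n,K_3,C_5)$.

In \cite{CFSZ2} the authors asked which graphs are countable. They observed that a countable graph has girth at least five, and they built an infinite family of countable graphs by gluing smaller ones together. No member of this family is $3$-regular. They left open whether a countable $3$-regular graph exists, and asked in particular about the Petersen graph and the dodecahedron. We show that all $3$-regular graphs of large girth are countable. A graph is \emph{subcubic} if its maximum degree is at most three.

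\begin{theorem}\label{thm:main}
Every subcubic graph of girth at least $37$ is countable.
\end{theorem}

By comparison with random graphs, it was also suggested in \cite{CFSZ2} that a countable graph must have $2$-density less than two. We prove this and settle the case of the Petersen graph.

\begin{theorem}\label{thm:negative}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $F$ is countable, then $e(F')\le2v(F')-4$ for every subgraph $F'$ of $F$ with at least three vertices.
\item The Petersen graph is not countable.
\end{enumerate}
\end{theorem}

There are $3$-regular graphs of arbitrarily large girth. Hence the two theorems show that \emph{a countable $d$-regular graph exists if and only if $d\le3$}. We have not optimized the number $37$, and we do not decide the case of the dodecahedron.

We replace a sparse graph by a weight function of bounded $2$-walk capacity, in the terminology of \cite{CGZZ}, and argue from this bound alone. As in \cite{CFSZ,CFSZ2}, we truncate unbounded functions and make the edges of $F$ dense one at a time. A capacity bound lets us sum out any vertex of degree at most two, but a $3$-regular graph has no such vertex. The new step is to show that a suitably placed cycle can serve instead, and that large girth provides such cycles.

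\subsection{Applications}

Let $\ex(n,\mathcal F)$ be the maximum number of edges in an $n$-vertex graph containing no member of $\mathcal F$. Erd\H{o}s and Simonovits \cite{ES82} proved that $\ex(n,\{C_4,C_5\})=(1+o(1))(n/2)^{3/2}$. Allen, Keevash, Sudakov and Verstra\"ete \cite{AKSV} extended this to $\ex(n,\{K_{2,t},C_k\})$ for all $t\ge2$ and all odd $k\ge5$. Our counting lemma allows the odd cycle to be replaced by any non-bipartite subcubic graph of large girth.

\begin{theorem}\label{thm:turan}
Let $t\ge2$ and let $F$ be a subcubic graph of girth at least $37$. Then
\[
 \ex(n,\{K_{2,t},F\})=
 \begin{cases}
 o(n^{3/2}),&\text{if $F$ is bipartite},\\
 \bigl(\sqrt{t-1}+o(1)\bigr)(n/2)^{3/2},&\text{otherwise}.
 \end{cases}
\]
\end{theorem}

For certain special $3$-regular bipartite graphs, Janzer \cite{Ja} proved the stronger bound $\ex(n,F)=O(n^{4/3+\varepsilon})$. Theorem~\ref{thm:turan} requires nothing of $F$ beyond its degrees and girth. It shows, for example, that every bipartite subcubic graph of girth at least $37$ lies in the incidence graph of every sufficiently large finite projective plane, Desarguesian or not.

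Section~\ref{sec:preliminaries} reduces Theorem~\ref{thm:main} to a statement about weight functions. Section~\ref{sec:weighted} bounds weighted numbers of extensions, and Section~\ref{sec:structure} finds the sets to which these bounds apply. We finish the proof of Theorem~\ref{thm:main} in Section~\ref{sec:completion}. Theorems~\ref{thm:negative} and~\ref{thm:turan} are proved in Sections~\ref{sec:negative} and~\ref{sec:applications}.

\section{Preliminaries and a reduction}\label{sec:preliminaries}

The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to the uniform probability measure on $V^2$. We use the standard fact that
\begin{equation}\label{eq:cut}
 \Bigl|\frac1{n^2}\sum_{x,y}\alpha(x)h(x,y)\beta(y)\Bigr|
 \le\|\alpha\|_\infty\|\beta\|_\infty\|h\|_\square
 \qquad(\alpha,\beta\ge0).
\end{equation}
The \emph{block average} of $h$ over a partition $P_1,\dots,P_m$ of $V$ is obtained by replacing $h$ on each $P_i\times P_j$ by its mean.

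\begin{lemma}[Frieze and Kannan \cite{FK}]\label{lem:FK}
For all $K,\eta>0$ there is $m$ such that every symmetric $g:V^2\to[0,K]$ has a block average $\widetilde g$ over at most $m$ parts with $\|g-\widetilde g\|_\square\le\eta$.
\end{lemma}

For a symmetric function $f\ge0$, the undirected form of the $2$-walk capacity of \cite{CGZZ} is
\[
 \mathcal C_f(x,y)=\frac1n\sum_zf(x,z)f(z,y).
\]
Thus $\mathcal C_{f_G}(x,y)$ is the number of common neighbors of $x$ and $y$. For $K\ge1$, we say that $f$ has \emph{capacity at most $K$} if
\begin{equation}\label{eq:capacity}
 f\le K\sqrt n,\qquad
 \frac1n\sum_yf(x,y)\le K\quad(x\in V),\qquad
 \mathcal C_f(x,y)\le K\quad(x\ne y).
\end{equation}

The next lemma is needed only in the last two sections. It combines the weak regularity lemma of \cite{CFSZ} with the $2$-norm estimate in \cite[Section~3]{CGZZ}.

\begin{lemma}\label{lem:model}
Given $t\ge2$, $m_0\ge1$ and $0<\delta<1$, there is $m$ such that the following holds for large $n$. Let $G$ be a $K_{2,t}$-free graph on $V$ with maximum degree at most $n^{3/4}$. Every partition of $V$ into $m_0$ parts has a refinement with at most $m$ parts over which the block average $g$ of $f_G$ satisfies
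\[
 \|g\|_2^2\le t-1+\delta,\qquad \|(f_G-g)\mathbf1_M\|_\square\le\delta
\]
for every union $M$ of blocks.
\end{lemma}

\begin{proof}
For any partition into $\ell$ parts, Cauchy--Schwarz gives
\begin{equation}\label{eq:energy}
 \|g\|_2^2\le\sum_i\frac1{n|P_i|}\sum_{x,y\in P_i}\mathcal C_{f_G}(x,y)\le t-1+\ell n^{-1/4}.
\end{equation}
Suppose that the cut norm bound fails for some $M$, as witnessed by sets $S,S'$. Refine the partition by $S$ and $S'$, and let $g'$ be the new block average. The set $M\cap(S\times S')$ is a union of new blocks, so $\|g'-g\|_2>\delta$. Hence $\|g'\|_2^2=\|g\|_2^2+\|g'-g\|_2^2>\|g\|_2^2+\delta^2$. Each step multiplies the number of parts by at most four. By \eqref{eq:energy}, for large $n$ the process stops after at most $t/\delta^2$ steps, and both bounds then hold.
\end{proof}

Most of the paper is devoted to the following statement.

\begin{proposition}\label{prop:count}
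Let $Q$ be a subcubic graph of girth at least $37$. For all $K\ge1$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If $f$ has capacity at most $K$, $g:V^2\to[0,K]$ is symmetric, $\|f-g\|_\square\le\delta$, and the sets $A_v$ are pairwise disjoint, then
\[
 t_A(Q,f)\ge t_A(Q,g)-\varepsilon.
\]
\end{proposition}

Let $t_A^*(F,h)$ be the part of the sum $t_A(F,h)$ in which the vertices $x_v$ are distinct.

\begin{corollary}\label{cor:count}
Let $F$ be a subcubic graph of girth at least $37$. For all $K\ge1$ and $\varepsilon>0$ there are $\delta>0$ and $n_0$ with the following property. Let $G$ be a graph on $n\ge n_0$ vertices in which any two vertices have at most $K$ common neighbors. If $g:V^2\to[0,K]$ is symmetric and $\|f_G-g\|_\square\le\delta$, then $t_A^*(F,f_G)\ge t_A(F,g)-\varepsilon$ for every $A$.
\end{corollary}

\begin{proof}[Proof, assuming Proposition~\ref{prop:count}]
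Let $U$ be the set of vertices of degree greater than $2K\sqrt n$. Then
\[
 \frac{2K|U|}n\le\frac1{n^2}\sum_{x\in U,\,y\in V}f_G(x,y)\le\frac{K|U|}n+\delta,
\]
so the middle expression is at most $2\delta$. Deleting all edges that meet $U$ gives a function $f\le f_G$ of capacity at most $2K$ with $\|f-g\|_\square\le5\delta$.

Put $k=v(F)$. Color the elements of $V$ independently and uniformly with the vertices of $F$, and let $A'_v$ consist of the elements of $A_v$ with color $v$. These sets are disjoint, so for small $\delta$ we have $t_{A'}(F,f)\ge t_{A'}(F,g)-\varepsilon/(2k^k)$. Taking expectations and multiplying by $k^k$ gives $t^*_A(F,f)\ge t^*_A(F,g)-\varepsilon/2$. Finally, $t_A(F,g)-t_A^*(F,g)\le K^{e(F)}k^2/n$.
\end{proof}

\section{Weighted extension estimates}\label{sec:weighted}

For a set $Y$ of vertices of a graph $Q$, let $N(Y)$ be the set of vertices outside $Y$ that have a neighbor in $Y$, and let $N[Y]=Y\cup N(Y)$. We identify a vertex set with the subgraph that it induces, and a cycle with its vertex set.

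In this section $Q$ is subcubic, $f$ has capacity at most $K$, and the sets $A_v$ are pairwise disjoint. The variable $x_v$ always ranges over $A_v$. We write $\int dx_v$ for $\frac1n\sum_{x_v\in A_v}$, and an integral with no variables indicated is taken over all of its variables. Define
\[
 w_Y(x)=\prod_{\substack{uv\in E(Q)\\ \{u,v\}\cap Y\ne\varnothing}}f(x_u,x_v),
 \qquad W_Y=\int w_Y\,dx_Y,
\]
and put $w_Q=w_{V(Q)}$. The function $W_Y$ depends only on the variables indexed by $N(Y)$. It is the weighted number of ways to extend them to $Y$.

Part (a) of the next lemma is essentially the elimination of vertices of degree at most two used in \cite{CFSZ2}.

\begin{lemma}\label{lem:peel}
Let $Y\subseteq V(Q)$ be connected.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $Y$ contains a vertex of degree at most two in $Q$, then $W_Y\le K^{|Y|}$.
\item If $N(Y)\ne\varnothing$, then $W_Y\le K^{|Y|+1}\sqrt n$.
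\item If $\varnothing\ne Z\subseteq Y$ and $L>0$, then $\int w_Y\mathbf1_{\{W_Z\le L\}}\,dx_Y\le LK^{|Y|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), order $Y$ so that the first vertex has degree at most two and every later vertex has an earlier neighbor. Integrate in this order. When we reach $x_y$, it occurs in at most two remaining factors. If there are two, their other arguments are distinct because the sets $A_v$ are disjoint. By \eqref{eq:capacity}, each integration contributes at most $K$.

For (b), bound the factor of one edge leaving $Y$ by $K\sqrt n$, and apply (a) to the graph without this edge.

For (c), the event $W_Z\le L$ does not depend on $x_Z$, so integrating $x_Z$ first contributes at most $L$. Every component of $Y\setminus Z$ contains a vertex of degree at most two in $Q-Z$, and (a) applies to it.
\end{proof}

In particular, if no component of $Q$ is $3$-regular, then every subgraph $Q_0$ of $Q$ satisfies
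\begin{equation}\label{eq:tame}
 t_A(Q_0,f)\le K^{v(Q)}.
\end{equation}
The following second moment bound tells us when the truncation in (c) loses little weight.

\begin{lemma}\label{lem:moment}
Suppose that no component of $Q$ is $3$-regular. Let $Z$ be a cycle, and let $zs$ be an edge with $z\in Z$ and $s\notin Z$. Suppose that there is a possibly empty set $D$, disjoint from $N[Z]$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item all neighbors of $s$ other than $z$ lie in $D$;
\item every component of $D$ contains a vertex of degree at most two in $Q$.
\end{enumerate}
Then there is $C=C(v(Q),K)$ such that
\[
 \int w_Q\mathbf1_{\{W_Z>L\}}\le\frac CL\qquad(L>0).
\]
\end{lemma}

\begin{proof}
It suffices to bound $\int w_QW_Z$. Expand $W_Z$ using new variables $x'_v\in A_v$ for $v\in Z$. We split the resulting sum according to whether $x'_z=x_z$.

The vertex $z$ has exactly one neighbor outside $Z$, and $Z\setminus\{z\}$ is connected. By Lemma~\ref{lem:peel}(b), the terms of $W_Z$ with $x'_z=x_z$ add up to
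\[
 \frac1nf(x_z,x_s)\,W_{Z\setminus\{z\}}(x)\le\frac1n\cdot K\sqrt n\cdot K^{|Z|}\sqrt n=K^{|Z|+1}.
\]
By \eqref{eq:tame}, their contribution to $\int w_QW_Z$ is bounded.

Now consider the terms with $x'_z\ne x_z$. No vertex of $D$ is adjacent to $Z$, so the variables $x_D$ occur only in $w_Q$. By (ii) and Lemma~\ref{lem:peel}(a), integrating them contributes at most $K^{|D|}$. By (i), the only remaining factors that contain $x_s$ are $f(x_z,x_s)$ and $f(x_s,x'_z)$. Integrating $x_s$ therefore contributes at most $\mathcal C_f(x_z,x'_z)\le K$.

We may now drop the condition $x_z'\ne x_z$. The vertex $z$ has degree two in $Q_0=Q-D-s$, so integrating $x'_Z$ contributes at most $K^{|Z|}$ by Lemma~\ref{lem:peel}(a). What remains is $t_A(Q_0,f)$, which is bounded by \eqref{eq:tame}.
\end{proof}

\section{Subcubic graphs of large girth}\label{sec:structure}

Throughout this section, $Q$ is a connected subcubic graph with at least one edge and girth at least $37$. An \emph{ear} of a vertex set $X$ is a path of length at least two whose ends lie in $X$ and whose interior lies outside $X$. If two distinct vertices of $N(X)$ are joined outside $X$ by a path of length at most $10$, then $X$ has an ear of length at most $12$. Indeed, by the girth condition they cannot have a common neighbor in $X$.

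We first find the place where an edge will be made dense.

\begin{lemma}\label{lem:small}
There are a connected set $T\subseteq V(Q)$ and a vertex $u\in T$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $u$ has exactly one neighbor outside $T$;
\item every component of $T\setminus\{u\}$ contains either a vertex of degree at most two in $Q$, or a cycle with a vertex that has a neighbor outside $T$;
\item $T$ has no ear of length at most $12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\df(x)=3-d_Q(x)$, and for $X\subseteq V(Q)$ define
\[
 \rho(X)=e(Q[X])-|X|+\sum_{x\in X}\df(x).
\]
We have $\rho(V(Q))=2v(Q)-e(Q)\ge3$. Indeed, this number is $v(Q)+1$ if $Q$ is a tree, and is at least $v(Q)/2>18$ otherwise. Let $T$ be a smallest set with $\rho(T)\ge1$. Since $\rho$ is additive over components, $T$ is connected.

For $x\in T$, let $d_T(x)$ and $o(x)$ be the numbers of neighbors of $x$ inside and outside $T$. By minimality,
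\begin{equation}\label{eq:rho}
 0\ge\rho(T\setminus\{x\})=\rho(T)-2+o(x).
\end{equation}
Hence $o(x)\le1$ for all $x\in T$. Also $\rho(T)\le2$, so $T\ne V(Q)$ and some $u\in T$ has $o(u)=1$. This proves (a), and \eqref{eq:rho} gives $\rho(T)=1$ and $\rho(T\setminus\{u\})=0$. Since $d_T(x)+\df(x)=3-o(x)\ge2$, we also have
\begin{equation}\label{eq:charges}
 \sum_{x\in T}\Bigl(\frac{d_T(x)}2-1+\df(x)\Bigr)=1,
 \qquad \frac{d_T(x)}2-1+\df(x)\ge\frac{\df(x)}2\ge0.
\end{equation}

By minimality, every component $Y$ of $T\setminus\{u\}$ has $\rho(Y)\le0$. These numbers add up to zero, so all of them vanish. If all vertices of $Y$ have degree three in $Q$, then $Y$ spans $|Y|$ edges and contains a cycle. By \eqref{eq:charges}, at most two vertices have $d_T(x)=3$, so some vertex of this cycle has a neighbor outside $T$. This proves (b).

Suppose that $P$ is an ear of $T$ with at most $11$ interior vertices. Let $J$ be the union of the graphs $Q[T]$ and $P$. Put $c(x)=d_J(x)/2-1+\df(x)$ for $x\in T$, and $c(x)=0$ on the interior of $P$. By \eqref{eq:charges}, these are nonnegative multiples of $1/2$ with sum $2$. Call $x$ \emph{special} if $c(x)>0$. There are at most four special vertices. Every other vertex has degree two in $J$, and has $\df(x)=0$ if it lies in $T$.

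The graph $J$ contains a cycle, and we can choose one with at most three special vertices. To see this, suppose that some cycle has four. Each of them has $c(x)=1/2$, and hence has degree three in $J$. Then $J$ is a subdivision of a cubic multigraph on four vertices, which has a loop, two parallel edges or a triangle.

The chosen cycle has length at least $37$, so it contains $12$ consecutive vertices that are not special. Deleting them from $J$ removes $12$ vertices and $13$ edges. Since $e(J)-v(J)+\sum_{x\in T}\df(x)=2$, the remaining vertex set $T'$ satisfies $\rho(T')\ge1$. But $|T'|<|T|$, a contradiction. This proves (c).
\end{proof}

Next we find cycles outside $T$ to which Lemma~\ref{lem:moment} applies. The descent used below is in the spirit of the classical arguments for non-separating cycles, which go back to Tutte \cite{Tu}.

\begin{lemma}\label{lem:cycle}
Let $T$ be as in Lemma~\ref{lem:small}, and let $Y_0$ be a component of $Q-N[T]$ all of whose vertices have degree three in $Q$. Then there are a cycle $Z\subseteq Y_0$ and a vertex $s\in N(Z)\cap Y_0$ such that two neighbors of $s$ lie in the component of $Q-N[Z]$ containing $T$.
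\end{lemma}

\begin{proof}
For a connected set $Y\subseteq Y_0$ and $y\in Y$, let $B(Y,y)$ be the set of vertices $b\in N(Y)$ that are joined to $y$ by a path of length at most five in $Y\cup\{b\}$.

\begin{Claim}\label{cl:tree}
If $Y\subseteq Y_0$ induces a tree, then $|B(Y,y)|\ge\min\{|Y|+2,5\}$ for some $y\in Y$.
\end{Claim}

\begin{proof}
Exactly $j+2$ edges of $Q$ leave any subtree of $Y$ with $j$ vertices. If $|Y|\le3$, the edges leaving $Y$ have distinct outer ends by the girth condition, and any $y$ works.

Otherwise root the tree, and choose a lowest vertex $y$ whose subtree of descendants, including $y$, has at least four vertices. The subtree of each child has at most three vertices, so all descendants are within distance three of $y$. At least six edges leave the subtree of $y$, and at most one of them stays in $Y$. The others have distinct outer ends, all in $B(Y,y)$.
\end{proof}

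Call a set $Y\subseteq Y_0$ \emph{admissible} if $|Y|\ge3$ and
\begin{enumerate}[label=(\roman*)]
\item $Y$ is a component of $Q-N[X]$ for some connected set $X\supseteq T$;
\item for every $y\in Y$, the set $B(Y,y)$ has at most four members, and at most two of them have more than one neighbor in $Y$.
\end{enumerate}
Every admissible set contains a cycle by Claim~\ref{cl:tree}. Lemma~\ref{lem:small}(c) gives $|B(Y_0,y)|\le1$ for all $y\in Y_0$. Hence $Y_0$ is not a tree, and it is admissible with $X=T$.

Take a smallest admissible set $Y$, with $X$ as in (i), and let $Z$ be a shortest cycle in $Y$. Then $Z$ is induced, and
\begin{equation}\label{eq:noear}
 \text{$Z$ has no ear of length at most $12$ inside $Y$.}
\end{equation}
Indeed, such an ear would give a cycle in $Y$ of length at most $12+|Z|/2<|Z|$. Let $D$ be the component of $Q-N[Z]$ containing $T$. Since $X$ is connected and disjoint from $N[Z]$, we have $X\subseteq D$.

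Let $z_1,\dots,z_5$ be consecutive vertices of $Z$, and let $s_i$ be the neighbor of $z_i$ outside $Z$. The $i$th \emph{branch} consists of the vertices other than $z_i$ on paths of length at most three that begin with $z_is_i$. The five branches are disjoint by the girth condition. A branch that is not contained in $Y$ meets $B(Y,z_3)$. By (ii), some branch, say the $i$th, is contained in $Y$. Put $s=s_i$. By \eqref{eq:noear}, no vertex of this branch other than $s$ lies in $N[Z]$.

We show that both neighbors of $s$ other than $z_i$ lie in $D$. Suppose that one of them, say $w$, lies in a component $Y'\ne D$ of $Q-N[Z]$. This component also contains the two neighbors of $w$ other than $s$, so $|Y'|\ge3$. It avoids $N[X]$ because $X\subseteq D$. Hence $Y'\subseteq Y\setminus Z$.

\begin{Claim}\label{cl:boundary}
For every $y\in Y'$, the set $B(Y',y)$ has at most three members, and at most one of them has more than one neighbor in $Y'$.
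\end{Claim}

\begin{proof}
We have $N(Y')\subseteq N(Z)$. By \eqref{eq:noear}, at most one member of $B(Y',y)$ lies in $Y$. Any other member $b$ belongs to $B(Y,y)\subseteq N(X)$. Thus $b$ has a neighbor in each of the disjoint sets $X$, $Z$ and $Y'$. It therefore has two neighbors in $Y$ and only one in $Y'$. By (ii), there are at most two such vertices $b$.
\end{proof}

By Claims~\ref{cl:tree} and~\ref{cl:boundary}, $Y'$ contains a cycle. Since $Q$ is connected, there is a vertex $r\in N(D)\subseteq N(Z)$. The set $X'=D\cup\{r\}\cup Z$ is connected and contains $T$. The set $R=N[X']\cap Y'$ has at most one element, since its only possible member is the third neighbor of $r$.

Let $Y''$ be a largest component of $Y'\setminus R$. It is a component of $Q-N[X']$, and it has at least $36$ vertices because $Y'$ contains a cycle. Moreover, $B(Y'',y)\subseteq B(Y',y)\cup R$ for every $y\in Y''$. By Claim~\ref{cl:boundary}, $Y''$ is admissible. This contradicts the choice of $Y$.
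\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
We use induction on $v(Q)+e(Q)$. The statement is trivial if $Q$ has no edges. Both $t_A(Q,f)$ and $t_A(Q,g)$ are products over the components of $Q$, and the factors of the latter are bounded in terms of $Q$ and $K$. So the disconnected case follows from the induction hypothesis, and we may assume that $Q$ is connected.

Take $T$ and $u$ from Lemma~\ref{lem:small}, and let $v$ be the neighbor of $u$ outside $T$. Put $S=N(T)\setminus\{v\}$, and let $Q'$ be obtained from $Q$ by deleting the edge $uv$. By Lemma~\ref{lem:small}(c), the set $N(T)$ is independent and each of its vertices has exactly one neighbor in $T$. Define
\[
 a(x_S,x_u)=W_{T\setminus\{u\}},\qquad b(x_S,x_v)=W_{V(Q)\setminus N[T]},
\]
where $W_\varnothing=1$. Every edge of $Q'$ occurs in exactly one of these functions. Hence
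\begin{equation}\label{eq:factor}
 t_A(Q,f)=\int a\,f(x_u,x_v)\,b,\qquad t_A(Q',f)=\int ab.
\end{equation}

\begin{Claim}\label{cl:truncate}
There are $M=M(Q,K,\varepsilon)$ and functions $a'(x_S,x_u)$, $b'(x_S,x_v)$ such that
\[
 0\le a'\le\min\{a,M\},\qquad 0\le b'\le\min\{b,M\},\qquad
 \int(ab-a'b')\le\frac{\varepsilon}{4K}.
\]
\end{Claim}

\begin{proof}
Implicit constants in this proof depend only on $Q$ and $K$.

We first truncate $b$. In each component of $Q-N[T]$ with no vertex of degree at most two in $Q$, choose a cycle $Z$ by Lemma~\ref{lem:cycle}. Define $b'$ by inserting the factor $\mathbf1_{\{W_Z\le L_1\}}$ into the integral defining $b$, for every chosen cycle. Applying Lemma~\ref{lem:peel}(a) or (c) to each component shows that $b'\le M_1$ for some $M_1=M_1(Q,K,L_1)$.

For a chosen cycle $Z$, let $s$ be the vertex given by Lemma~\ref{lem:cycle}, and let $D$ be the component of $Q-N[Z]$ containing $T$. Every component of $Q'[D]$, and every component of $Q'$, contains $u$ or $v$. Both of these vertices have degree at most two in $Q'$. Thus Lemma~\ref{lem:moment} applies to $Q'$, and
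\[
 \int a(b-b')\le\sum_Z\int w_{Q'}\mathbf1_{\{W_Z>L_1\}}=O(1/L_1).
\]

Now we truncate $a$. In each component of $T\setminus\{u\}$ with no vertex of degree at most two in $Q$, choose a cycle $Z$ as in Lemma~\ref{lem:small}(b). Define $a'$ by inserting the factors $\mathbf1_{\{W_Z\le L_2\}}$ for these cycles. By Lemma~\ref{lem:peel}, $a'$ is bounded in terms of $Q$, $K$ and $L_2$.

The graph $Q_1=Q[T\cup S]$ is connected, and $u$ has degree at most two in it. Its edges are exactly the edges of $Q$ that meet $T\setminus\{u\}$. Each chosen cycle has a neighbor $s\in S$, and $s$ has degree one in $Q_1$. So Lemma~\ref{lem:moment} applies to $Q_1$ with $D=\varnothing$, and
\[
 \int(a-a')b'\le M_1\sum_Z\int w_{Q_1}\mathbf1_{\{W_Z>L_2\}}=O(M_1/L_2).
\]
Since $ab-a'b'=a(b-b')+(a-a')b'$, it suffices to choose first $L_1$ and then $L_2$ large enough.
\end{proof}

Choose $\eta>0$ with $(2M^2+K^{e(Q)})\eta\le\varepsilon/2$. By Lemma~\ref{lem:FK}, $g$ has a block average $\widetilde g$ over at most $m=m(K,\eta)$ parts $P_i$ such that $\|g-\widetilde g\|_\square\le\eta$. Write $\widetilde g_{ij}\in[0,K]$ for its value on $P_i\times P_j$. Let $\delta\le\eta$ be small enough for the induction hypothesis to hold for $Q'$ with error $\varepsilon/(4Km^2)$.

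We have $\|f-\widetilde g\|_\square\le2\eta$. Applying \eqref{eq:cut} for each fixed $x_S$, and using \eqref{eq:factor} and Claim~\ref{cl:truncate}, we obtain
\begin{equation}\label{eq:first}
\begin{aligned}
 t_A(Q,f)\ge\int a'f(x_u,x_v)b'
 &\ge\int a'\,\widetilde g(x_u,x_v)\,b'-2M^2\eta\\
 &\ge\int a\,\widetilde g(x_u,x_v)\,b-2M^2\eta-\frac\varepsilon4.
\end{aligned}
\end{equation}
Let $A^{ij}$ be obtained from $A$ by replacing $A_u$ with $A_u\cap P_i$ and $A_v$ with $A_v\cap P_j$. The induction hypothesis gives
\begin{equation}\label{eq:second}
 \int a\,\widetilde g(x_u,x_v)\,b=\sum_{i,j}\widetilde g_{ij}\,t_{A^{ij}}(Q',f)
 \ge\sum_{i,j}\widetilde g_{ij}\,t_{A^{ij}}(Q',g)-\frac\varepsilon4.
\end{equation}
The last sum is $t_A(Q,g)$ with $g$ replaced by $\widetilde g$ on the single edge $uv$. Fixing all variables other than $x_u,x_v$ and using \eqref{eq:cut}, we see that it is at least $t_A(Q,g)-K^{e(Q)}\eta$. Together with \eqref{eq:first} and \eqref{eq:second}, this yields $t_A(Q,f)\ge t_A(Q,g)-\varepsilon$.
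\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\ge n_0$, apply Corollary~\ref{cor:count} with $K=1$ and use $t_A\ge t^*_A$. For $n<n_0$ we have $|f_G-g|\le\delta n_0^2$ everywhere. If $\delta$ is small, this forces $G$ to have no edges and $g\le\varepsilon$, and the required inequality is immediate.
\end{proof}

\section{Graphs that are not countable}\label{sec:negative}

Our examples are obtained by shifting the equations of the affine part of the polarity graph \cite{Br,ERS}. Let $p$ be a large prime. For $c\in\mathbb F_p$, consider the relation
\begin{equation}\label{eq:relation}
 b+b'=aa'+c
\end{equation}
between points $(a,b)$ and $(a',b')$ of $\mathbb F_p^2$, and let $B$ be its zero-one matrix. Each point is related to $p$ points. Two distinct points have one common related point if their first coordinates differ, and none otherwise. Hence the eigenvalues of $B^2$ on the vectors with sum zero are $p$ and $0$. It follows that the number of related pairs in any product $S\times S'$ is
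\begin{equation}\label{eq:mixing}
 |S||S'|/p+O(p^{5/2}).
\end{equation}

Let $F$ be a $C_4$-free graph with $k$ vertices. Take disjoint sets $I_v\subseteq\mathbb F_p$ of size $\lfloor p/k\rfloor$, and put $A_v=I_v\times\mathbb F_p$ and $V=\bigcup_vA_v$. Then $n=(1+o(1))p^2$. Given constants $c_{uv}\in\mathbb F_p$ for $uv\in E(F)$, let $G_0$ be the graph that joins $A_u$ to $A_v$ by \eqref{eq:relation} with $c=c_{uv}$.

The graph $G_0$ is $C_4$-free. Indeed, since $F$ is $C_4$-free, a $4$-cycle would have opposite vertices $(a,b)$ and $(a',b')$ in the same set $A_u$. A common neighbor $(r,s)$ of these vertices satisfies $b-b'=(a-a')r$. This forces $a\ne a'$ and determines $r$, then the set $A_v$ containing the neighbor, and finally $s$.

Let $H$ be the symmetric function equal to $1$ on $A_u\times A_v$ for $uv\in E(F)$ and to $0$ elsewhere. By \eqref{eq:mixing}, uniformly in the constants $c_{uv}$,
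\begin{equation}\label{eq:host}
 \|f_{G_0}-H\|_\square=o(1),\qquad t_A(F,H)=k^{-k}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:negative}\textup{(a)}]
Suppose first that $F$ contains $C_4$. The relation \eqref{eq:relation} with $c=0$ defines, after loops are removed, a $C_4$-free graph $G$ on $\mathbb F_p^2$ with $\|f_G-1\|_\square=o(1)$. Any disjoint sets $A_v$ of linear size show that $F$ is not countable.

Now let $F$ be $C_4$-free, and let $F'\subseteq F$ satisfy $v(F')\ge3$ and $e(F')\ge2v(F')-3$. Put $\theta=1/(3k^2)$. Choose the constants $c_{uv}$ independently and uniformly, and obtain $G_1$ by keeping each edge of $G_0$ independently with probability $\theta$. The expected number of copies of $F'$ in $G_1$ with each vertex $v$ in $A_v$ is at most
\[
 p^{2v(F')}(\theta/p)^{e(F')}\le\theta^3p^3.
\]
By \eqref{eq:host}, Chernoff's inequality and a union bound over the $4^n$ pairs of vertex sets, $\|f_{G_1}-\theta H\|_\square=o(1)$ with probability tending to one. Fix an outcome with this property and with at most $2\theta^3p^3$ such copies. Delete one edge from each copy, and call the resulting graph $G_2$. Then
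\[
 t_A(F,f_{G_2})=0,\qquad \|f_{G_1}-f_{G_2}\|_1\le4\theta^3+o(1).
\]

Given $0<\delta<1$, apply Lemma~\ref{lem:model} to $G_2$ and the partition $(A_v)$. Let $g_1$ and $g_2$ be the block averages of $f_{G_1}$ and $f_{G_2}$ over the resulting refinement. The number of parts is bounded, so $\|g_1-\theta H\|_1=o(1)$. Since $g_2\le g_1$, the function $g=\min\{g_2,\theta H\}$ satisfies
\[
 \|f_{G_2}-g\|_\square\le\delta+o(1),\qquad \|\theta H-g\|_1\le4\theta^3+o(1).
\]
For large $p$, the set where $H=1$ and $g<\theta/2$ therefore has measure at most $9\theta^2$. A random element of $\prod_vA_v$ maps some edge of $F$ into this set with probability at most $9\theta^2k^2e(F)\le1/2$. Thus
\[
 t_A(F,g)\ge\tfrac12k^{-k}(\theta/2)^{e(F)}.
\]
This bound does not depend on $\delta$, so $F$ is not countable.
\end{proof}

Part (b) rests on Hesse's classical theorem on conjugate sides of a complete quadrangle, whose short proof is included below.

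\begin{proof}[Proof of Theorem~\ref{thm:negative}\textup{(b)}]
Write the Petersen graph $F$ on the vertices $1,2,3,4$ and $ij$ for $1\le i<j\le4$. Each $ij$ is adjacent to $i$, to $j$ and to the complementary pair. Form $G_0$ with $c=1$ on the edge between $14$ and $23$, and with $c=0$ on all other edges. By \eqref{eq:host}, it suffices to show that $t_A(F,f_{G_0})=0$.

Identify $(a,b)$ with the vector $(1,a,b)\in\mathbb F_p^3$, and consider the nondegenerate symmetric form
\[
 \langle(r,a,b),(r',a',b')\rangle=aa'-rb'-r'b.
\]
Relation \eqref{eq:relation} says that the product of the two vectors is $-c$. Suppose that vectors $x_v\in A_v$ form a copy of $F$. No two of them are proportional, so $x_{ij}^{\perp}$ is spanned by $x_i$ and $x_j$. Let $\{i,j,l,m\}=\{1,2,3,4\}$. Then $\langle x_{ij},x_{lm}\rangle=0$ exactly when some nonzero combination of $x_i$ and $x_j$ is orthogonal to both $x_l$ and $x_m$, that is, when
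\[
 \langle x_i,x_l\rangle\langle x_j,x_m\rangle=\langle x_i,x_m\rangle\langle x_j,x_l\rangle.
\]
The relations $\langle x_{12},x_{34}\rangle=\langle x_{13},x_{24}\rangle=0$ therefore give
\[
 \langle x_1,x_3\rangle\langle x_2,x_4\rangle
 =\langle x_1,x_4\rangle\langle x_2,x_3\rangle
 =\langle x_1,x_2\rangle\langle x_3,x_4\rangle.
\]
Hence $\langle x_{14},x_{23}\rangle=0$, whereas the definition of $G_0$ requires this product to be $-1$.
\end{proof}

\section{Proof of the application}\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
F\"uredi's construction \cite{Fu} gives bipartite $K_{2,t}$-free graphs with $(\sqrt{t-1}+o(1))(n/2)^{3/2}$ edges. This is the lower bound when $F$ is not bipartite.

For the upper bound, put $\pi=0$ if $F$ is bipartite and $\pi=1/2$ otherwise. By Brooks' theorem, $\chi(F)\le3$. Fix $0<\eta<1$ and put $K=t/\eta$. The supersaturated form of the Erd\H{o}s--Stone theorem \cite{ES83} gives $\gamma>0$ such that, for large $n$, every $n$-vertex graph with more than $(\pi+\eta)n^2/2$ edges has more than $\gamma n^{v(F)}$ labeled copies of $F$. Take $\delta\le\eta$ from Corollary~\ref{cor:count} with $\varepsilon=\gamma\eta^{e(F)}$.

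Let $G$ be a $\{K_{2,t},F\}$-free graph on $n$ vertices, with $n$ large. Counting common neighbors shows that at most $O(|U|\sqrt n+n)$ edges meet any vertex set $U$. So $G$ has $O(n^{3/4})$ vertices of degree greater than $n^{3/4}$, and they meet $O(n^{5/4})$ edges. Delete these edges, and apply Lemma~\ref{lem:model} to obtain $g$.

Let $G'$ consist of the edges of $G$ on which $g\le K$, and put $g'=g\mathbf1_{\{g\le K\}}$. Then $\|f_{G'}-g'\|_\square\le\delta$. Since $G'$ is $F$-free, Corollary~\ref{cor:count} with all $A_v=V$ gives $t_A(F,g')\le\gamma\eta^{e(F)}$. Hence the graph formed by the pairs with $\eta\le g\le K$ has at most $\gamma n^{v(F)}$ labeled copies of $F$. Including the diagonal, these pairs have measure at most $\pi+2\eta$.

As in \cite{CGZZ}, we finish by applying Cauchy--Schwarz on this support. Splitting the mean of $g$ according to whether $g<\eta$, $g>K$ or $\eta\le g\le K$, we get
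\[
 \frac{2e(G)}{n^{3/2}}=\|g\|_1
 \le\eta+\frac{\|g\|_2^2}K+\sqrt{\pi+2\eta}\,\|g\|_2
 \le2\eta+\sqrt{(\pi+2\eta)(t-1+\eta)}.
\]
Since $\eta$ is arbitrary, $e(G)\le\bigl(\tfrac12\sqrt{\pi(t-1)}+o(1)\bigr)n^{3/2}$. This is the required bound in both cases.
\end{proof}

\section*{Declaration}
This paper, including its proofs, was written by an AI system.

\begin{thebibliography}{99}
\bibitem{AKSV} P. Allen, P. Keevash, B. Sudakov and J. Verstra\"ete, Tur\'an numbers of bipartite graphs plus an odd cycle, \emph{J. Combin. Theory Ser. B} 106 (2014), 134--162.
\bibitem{BRRS} A. Basu, C. Reiher, V. R\"odl and M. Schacht, Regularity method for hypergraphs with $4$-cycle-free links, arXiv:2608.24740.
\bibitem{Br} W. G. Brown, On graphs that do not contain a Thomsen graph, \emph{Canad. Math. Bull.} 9 (1966), 281--285.
\bibitem{Con} D. Conlon, Combinatorial theorems relative to sparse sets, arXiv:2608.01525.
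\bibitem{CFSZ} D. Conlon, J. Fox, B. Sudakov and Y. Zhao, The regularity method for graphs with few $4$-cycles, \emph{J. London Math. Soc.} 104 (2021), 2376--2401.
\bibitem{CFSZ2} D. Conlon, J. Fox, B. Sudakov and Y. Zhao, Which graphs can be counted in $C_4$-free graphs?, \emph{Pure Appl. Math. Q.} 18 (2022), 2413--2432.
\bibitem{CGZZ} Q. Cui, E. Gy\H{o}ri, C. Zhang and X. Zhu, The maximum number of triangles in a graph without pentagons, arXiv preprint, November 2026.
\bibitem{ERS} P. Erd\H{o}s, A. R\'enyi and V. T. S\'os, On a problem of graph theory, \emph{Studia Sci. Math. Hungar.} 1 (1966), 215--235.
\bibitem{ES82} P. Erd\H{o}s and M. Simonovits, Compactness results in extremal graph theory, \emph{Combinatorica} 2 (1982), 275--288.
\bibitem{ES83} P. Erd\H{o}s and M. Simonovits, Supersaturated graphs and hypergraphs, \emph{Combinatorica} 3 (1983), 181--192.
\bibitem{FK} A. Frieze and R. Kannan, Quick approximation to matrices and applications, \emph{Combinatorica} 19 (1999), 175--220.
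\bibitem{Fu} Z. F\"uredi, New asymptotics for bipartite Tur\'an numbers, \emph{J. Combin. Theory Ser. A} 75 (1996), 141--144.
\bibitem{Ja} O. Janzer, Disproof of a conjecture of Erd\H{o}s and Simonovits on the Tur\'an number of graphs with minimum degree 3, \emph{Int. Math. Res. Not.} (2023), 8478--8494.
\bibitem{Tu} W. T. Tutte, How to draw a graph, \emph{Proc. London Math. Soc.} 13 (1963), 743--767.
\bibitem{Zh} N. Zhang, The sparse regularity method for graphs with few even-cycle homomorphisms, arXiv:2610.35421.
\end{thebibliography}

\end{document}
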